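# Pressure-velocity correlations and refined similarity in turbulence: exact results from the local energy balance

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a local form of Kolmogorov's refined similarity hypothesis for smooth, statistically stationary solutions of the Navier-Stokes equations. If the third-order absolute structure function is at most a constant times $\epsilon R$, most of the energy is dissipated where the velocity fluctuation at scale $R$ is comparable to $(R\bar\epsilon_R)^{1/3}$. Here $\bar\epsilon_R$ is the dissipation averaged over a moving ball and one turnover time. When $\zeta_v(3)=1$ and $\zeta_v'(3)$ exists, this dissipation has dimension exactly $2+3\zeta_v'(3)$. Anomalous scaling of the second-order structure function is shown to force intermittency of the instantaneous dissipation. We also identify a pressure-velocity correlation which provably has the same exponents as the velocity, and we extend the bound of pressure by a "velocity squared" below first order, with a sharp threshold.

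## 1. Introduction

Two kinds of intermittency are observed in turbulent flows. The first is the anomalous scaling of the longitudinal structure functions,

$$S_q^v(R)=\langle|\delta v_L|^q\rangle\sim R^{\zeta_v(q)},\qquad \delta v=v(\mathbf x+\mathbf R)-v(\mathbf x),\quad \delta v_L=\delta v\cdot\hat{\mathbf R}.$$

The second is the growth, as $R$ decreases, of the fluctuations of the dissipation $\epsilon_R$ averaged over a ball of radius $R$. Kolmogorov's refined hypothesis [1] ties them together:

$$\delta v\sim(R\epsilon_R)^{1/3},\qquad \zeta_v(q)=\frac q3+\tau(q/3),\qquad\text{where }\langle\epsilon_R^s\rangle\sim R^{\tau(s)}. \tag{1}$$

Biferale, Gualtieri and Toschi [2] proposed a "local" version of (1), in which all terms in the energy balance of a sub-volume, pressure flux included, share the same scaling. They supported it with relative exponents measured at $Re_\lambda=70$, and concluded that pressure scales as a velocity squared. Later numerical work has tested (1) along particle trajectories [3], and on the terms of Hill's two-point energy balance [4,5].

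The rigorous results known to us are one-sided. Pressure is at least twice as regular as velocity [6-8], which bounds the pressure structure functions of order one and higher from above. Eyink [9] bounded the moments of the subscale energy flux by those of the velocity increments. De Rosa and Isett [10] proved that an Euler flow whose dissipation is supported on a set of Lagrangian Minkowski dimension $D$ obeys

$$\zeta_v(q)\le \frac q3-\frac{(3-D)(q-3)}3,\qquad q>3.$$

When $\zeta_v(3)=1$, this gives $D\ge2+3\zeta_v'(3)$. De Rosa, Drivas, Inversi and Isett [11] treated Hausdorff dimension and bounded the space-time averaged dissipation for $q\ge3$; see [12] for a review. Thus concentrated dissipation is known to imply anomalous scaling. We know of no proof of the converse, of an equality between the two kinds of exponents, or of the first relation in (1).

In this paper we obtain results of all three types. The key point is that the energy flux into a moving ball, pressure work included, is bounded by a quantity which vanishes with the kinetic energy inside the ball. The balance can then be divided by a power of that energy, and this gives access to orders $q<3$. We do not prove the second relation in (1) at every order. We prove it as an inequality on both sides of $q=3$, and as an equality to first order at $q=3$.

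The plan is the following. Section 2 bounds the local fluctuations of pressure. Section 3 introduces the pressure-velocity flux and the moving energy balance. Section 4 proves the local refined similarity relation, and Section 5 draws its consequences for the exponents. Section 6 concludes.

## 2. Pressure structure functions

We consider

$$\partial_tv+v\cdot\nabla v=-\nabla P+\nu\Delta v+f,\qquad\nabla\cdot v=\nabla\cdot f=0$$

in a three-dimensional periodic box of side $L$. We assume that $(v,f)$ is smooth, defined for all times and statistically stationary, that $|\nabla f|\le G$, and that $\epsilon=\nu\langle|\nabla v|^2\rangle$ is finite and positive.

Brackets denote the average over the ensemble, over position and over the direction of $\mathbf R$. Every structure function is therefore the isotropic projection in the SO(3) decomposition, and neither isotropy nor homogeneity is assumed. We write $\|g\|_s=\langle|g|^s\rangle^{1/s}$ and $F_s(R)=\langle|\delta P|^s\rangle$. In Sections 2-4, the constants $C$ in the lemmas and theorems depend only on the exponents.

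Our input is a bound on a single longitudinal structure function:

$$S_q^v(r)\le A^q r^{\zeta}\quad\text{for all } r>0,\qquad\theta=\zeta/q. \tag{2}$$

No exact power law is required.

Let $[g]_{p,R}(\mathbf x)$ be the $L^p$ norm of $g$ on the ball of radius $R$ around $\mathbf x$, with the volume normalized to one. Let $\operatorname{osc}_{p,R}g=\inf_c[g-c]_{p,R}$, the infimum being over constants. We measure the local amplitude of the flow by

$$M_{p,R}=\operatorname{osc}_{p,R}v+(\operatorname{osc}_{p/2,R}P)^{1/2}.$$

**Theorem 1.** *Let (2) hold with $q\ge1$. Let $p\ge2$ and $3(1/q-1/p)_+<\theta<1/2$. Then, for all $R$,*

$$\|\delta v\|_q+\|\delta P\|_{q/2}^{1/2}+\|M_{p,R}\|_q\le CAR^\theta. \tag{3}$$

We shall need the case $p>q$, where the local norm is of higher order than the moment.

The proof uses a decomposition into shells. Fix a radial Schwartz function $\psi$, with $\hat\psi$ supported in $1/2\le|k|\le2$ and $\sum_{j\in\mathbb Z}\hat\psi(2^{-j}k)=1$ for $k\ne0$. Put $r_j=2^{-j}$, $\psi_j=r_j^{-3}\psi(\cdot/r_j)$, $g_j=\psi_j*g$, and

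$$g_j^*=[g_j]_{\infty,r_j}+r_j[\nabla g_j]_{\infty,r_j}.$$

We first record a local form of the Besov embedding.

**Lemma 1.** *Let $s>0$, $p\ge1$ and $3(1/s-1/p)_+<\alpha<1$. If $\|g_j^*\|_s\le\Lambda r_j^\alpha$ for all $j$, then $\|\delta g\|_s+\|\operatorname{osc}_{p,R}g\|_s\le C\Lambda R^\alpha$.*

*Proof.* For $r_j>R$, the increment and the oscillation of $g_j$ are at most $(R/r_j)g_j^*$, whose norm is at most $\Lambda Rr_j^{\alpha-1}$.

For $r_j\le R$, the increment has norm at most $C\Lambda r_j^\alpha$. Covering the ball with at most $C(R/r_j)^3$ balls of radius $r_j$, centred at $\mathbf x+\mathbf y_l$, gives

$$[g_j]_{p,R}^p(\mathbf x)\le(r_j/R)^3\sum_l g_j^*(\mathbf x+\mathbf y_l)^p.$$

Raise this to the power $s/p$ and average, using subadditivity if $s\le p$ and convexity otherwise. The result is

$$\|[g_j]_{p,R}\|_s\le C(R/r_j)^{3(1/s-1/p)_+}\Lambda r_j^\alpha.$$

All these bounds decay geometrically away from $r_j\simeq R$. They can be summed because $\|\cdot\|_s^{\min(s,1)}$ is subadditive. ∎

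*Proof of Theorem 1.* Let $\delta_{\mathbf y}v=v(\mathbf x+\mathbf y)-v(\mathbf x)$. Incompressibility gives $\int\partial_l(y_i\psi_j)\,\delta_{\mathbf y}v_l\,d\mathbf y=0$. Since $\psi_j$ has zero mean, this says that the $j$-th shell is determined by longitudinal increments:

$$\psi_j*v(\mathbf x)=-\int|\mathbf y|\,\psi_j'(|\mathbf y|)\;\hat{\mathbf y}\,(\hat{\mathbf y}\cdot\delta_{\mathbf y}v)\,d\mathbf y.$$

Related reductions to longitudinal increments appear in [13,14]. Minkowski's inequality and (2) give $\|v_j\|_q\le CAr_j^\theta$. The shell $v_j$ is reproduced by convolution with a Schwartz kernel of width $r_j$. Hence $v_j^*$ is bounded by the convolution of $|v_j|$ with $Cr_j^{-3}(1+|\mathbf y|/r_j)^{-4}$, and $\|v_j^*\|_q\le CAr_j^\theta$. Lemma 1 now gives the velocity part of (3), for the given $p$ and also for $p=2$.

Let us turn to the pressure. For any constant vector $a$, incompressibility gives $-\Delta P=\partial_i\partial_l[(v-a)_i(v-a)_l]$. Thus $P_j$ is the convolution of $(v-a)_i(v-a)_l$ with the Schwartz kernel of symbol $-k_ik_l|k|^{-2}\hat\psi(r_jk)$.

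Choose for $a$ the mean of $v$ on the ball of radius $r_j$ around $\mathbf x$. Then $[v-a]_{2,2^nr_j}\le(1+2^{3n/2})\operatorname{osc}_{2,2^nr_j}v$. Splitting the convolution into dyadic annuli, we find

$$P_j^*\le C\sum_{n\ge0}2^{-5n}[v-a]^2_{2,2^nr_j}\le C\sum_{n\ge0}2^{-2n}(\operatorname{osc}_{2,2^nr_j}v)^2.$$

The velocity estimate then gives $\|P_j^*\|_{q/2}\le CA^2r_j^{2\theta}$. Lemma 1, with $(s,p,\alpha)$ replaced by $(q/2,p/2,2\theta)$, completes the proof. ∎

For $p=2$ we obtain

$$F_{q/2}(R)\le CA^qR^\zeta\qquad\text{whenever}\qquad(3-3q/2)_+<\zeta<q/2. \tag{4}$$

For $q\ge2$ this is the bound of [7,8], written with longitudinal increments. For $\zeta=q/3$, the range (4) contains all $q>18/11$.

The threshold $3-3q/2$ cannot be lowered in the class of incompressible fields, which is all that the proof uses. Take a single eddy $v=\ell^{-3/2}W(\mathbf x/\ell)$ in the box, with $W=\chi(|\mathbf x|)(-x_2,x_1,0)$ smooth, nonzero and compactly supported. Then

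$$S_q^v(r)\le C\ell^{3-3q/2}\min(1,r/\ell)^q\le C\ell^{3-3q/2-\zeta}r^\zeta.$$

If $\zeta<3-3q/2$, the constant $A$ tends to zero with $\ell$. On the other hand, $v_iv_l$ tends to a multiple of $\mathrm{diag}(1,1,0)$ times a point mass. Away from that point, $P$ tends to a quadrupole field with an $|\mathbf x|^{-3}$ singularity. By Fatou's lemma, $F_{q/2}(R)$ stays away from zero at any fixed $R<L$, and the bound fails.

There is also no kinematic lower bound on $F_s$, since every parallel shear flow has constant pressure. For a two-sided statement we must combine pressure with velocity.

## 3. Pressure-velocity correlation

The observable studied in [2] is $S_q^{vP}=\langle|\delta(v_LP)|^{q/3}\rangle$. It depends on the Galilean frame and on the arbitrary constant in the pressure. Replacing $P$ by $P+c$ adds $c\,\delta v_L$ to the increment, so

$$|c|^{q/3}S^v_{q/3}\le C\,(S_q^{vP}+S_q^{v(P+c)}).$$

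At least one of the last two functions therefore has an exponent no larger than $\zeta_v(q/3)$. To obtain $\zeta_v(q)$ in general, we measure the flux in a frame moving with the fluid:

$$\Phi=\delta v_L\left(\tfrac12|\delta v|^2+\delta P\right),\qquad S_q^\Phi(R)=\langle|\Phi|^{q/3}\rangle.$$

Fluxes of this form occur in the balances of [4,11].

**Theorem 2.** *If (2) holds with $\zeta$ in the range (4), then for all $R$*

$$2^{-1-q/3}\,S_q^v(R)\le S_q^\Phi(R)\le CA^qR^\zeta.$$

*In particular, $S_q^\Phi$ is comparable to $S_q^v$ on any range of scales where $S_q^v$ is comparable to $A^qR^\zeta$.*

*Proof.* The upper bound follows from Hölder's inequality and (3). For the lower bound, exchange the two points: $(\mathbf x,\mathbf R)\to(\mathbf x+\mathbf R,-\mathbf R)$. This preserves the average, $\delta v_L$ and $|\delta v|$, and it reverses $\delta P$. With $a=\frac12\delta v_L|\delta v|^2$ and $b=\delta v_L\delta P$, we get

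$$2S_q^\Phi=\langle|a+b|^{q/3}+|a-b|^{q/3}\rangle\ge\langle|a|^{q/3}\rangle\ge2^{-q/3}S_q^v.\qquad∎$$

Let us now write the energy balance in a moving frame. We use the window $\phi(\mathbf y)\propto(1-|\mathbf y|^2)_+^4$, normalized to unit integral, and $\phi_R=R^{-3}\phi(\cdot/R)$. Its useful property is

$$|\nabla\phi|+|\nabla\nabla\phi|\le C\phi^{1/2}. \tag{5}$$

The centre of the ball follows the coarse-grained velocity, a device also used in [10,15]:

$$\dot{\mathbf X}=V(\mathbf X,t),\qquad V(\mathbf x,t)=\int\phi_R(\mathbf y)\,v(\mathbf x+\mathbf y,t)\,d\mathbf y.$$

With $v'(\mathbf y)=v(\mathbf X+\mathbf y)-V$, define the energy, the velocity fluctuation and the dissipation of the ball by

$$E=u_R^2=\tfrac12\int\phi_R|v'|^2,\qquad\epsilon_R=\nu\int\phi_R|\nabla v'|^2.$$

The relative velocity obeys $\partial_tv'+v'\cdot\nabla v'=-\nabla P-\dot V+\nu\Delta v'+f$. Multiply by $\phi_Rv'$ and integrate. Spatially constant forces drop out because $\int\phi_Rv'=0$, and we obtain

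$$\dot E=\Pi-\epsilon_R, \tag{6}$$

$$\Pi=\int\left(\tfrac12|v'|^2+P-c\right)v'\cdot\nabla\phi_R+\frac\nu2\int|v'|^2\Delta\phi_R+\int\phi_R\,v'\cdot\big(f-f(\mathbf X)\big).$$

The constant $c$ is arbitrary, since $\int v'\cdot\nabla\phi_R=0$.

**Lemma 2.** *Let $2\le m\le3$ and $p=2m/(m-1)$. Put $N=C_0(M_{p,R}+\nu/R+R\sqrt G)$, with $C_0$ a large enough constant. Then, pointwise,*

$$u_R\le N,\qquad R\,|\Pi|\le u_R^{3-m}N^m. \tag{7}$$

*Proof.* Write $M=M_{p,R}$. Since $|V-a|\le C[v-a]_{1,R}$ for every constant $a$, we have $[v']_{p,R}\le CM$, and so $u_R\le CM$. Choose $c$ with $[P-c]_{p/2,R}\le M^2$.

By (5), $R$ times the first term of $\Pi$ is bounded by a constant times the ball average of

$$\big(\phi(\mathbf y/R)|v'|^2\big)^{(3-m)/2}\;|v'|^{m-2}\;\big(|v'|^2+|P-c|\big).$$

Since $\frac{3-m}2+\frac{m-2}p+\frac2p=1$, Hölder's inequality bounds this average by $Cu_R^{3-m}M^m$.

By (5) and the Cauchy-Schwarz inequality, $R$ times the other two terms is at most $Cu_RM\nu/R+Cu_RR^2G$. Finally, $u_R\le Cu_R^{3-m}M^{m-2}$. ∎

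## 4. Analysis of the dissipation

The balance (6) controls the dissipation accumulated over time, so let us average $\epsilon_R$ along the path of the ball. Define $B\ge0$ and $\bar\epsilon_R$ by

$$\dot B=\epsilon_R-\bar\epsilon_R,\qquad\bar\epsilon_R=B^{3/2}/R, \tag{8}$$

with $B$ started from zero in the remote past. Equivalently, $\bar\epsilon_R=B/T$, where $T=R^{2/3}\bar\epsilon_R^{-1/3}$. Thus $\bar\epsilon_R$ is a running average of $\epsilon_R$ whose memory is the local Kolmogorov turnover time. We put

$$w_R=\sqrt B=(R\bar\epsilon_R)^{1/3}.$$

This definition makes sense. By the comparison principle, the solutions started from zero at time $-n$ increase with $n$. Moreover, $4R^2/(t-t_0)^2+\int_{t_0}^t\epsilon_R$ is a supersolution for $t>t_0$, so

$$B(t)\le\frac{4R^2}{s^2}+\int_{t-s}^t\epsilon_R\,dt'\qquad\text{for all }s>0. \tag{9}$$

The limit therefore exists and solves (8).

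The filter (8) is equivalent to a plain time average. Define $T_0$ by $T_0^2\int_{t-T_0}^t\epsilon_R=R^2$, so that the average of $\epsilon_R$ over the last turnover time is $R^2/T_0^3$. Inequality (9) gives $T_0\le\sqrt5\,T$. Conversely, (8) gives $\dot T\le1/2$, whence $\int_{t-T/2}^t\epsilon_R\le(1+32/27)B<4B$ and $T_0>T/2$. The two averages thus agree within fixed factors.

The field $V$ is incompressible, so a uniformly distributed centre $\mathbf X$ stays uniformly distributed in each realization. All the quantities attached to the ball are then jointly stationary in time, and their averages are the Eulerian ones. This classical fact gives the following rule.

**Lemma 3.** *Let $H,a,b$ be jointly stationary and continuous in time, with $\dot H=a-b$, $a\ge0$ and $\langle|b|\rangle<\infty$. Then $\langle a\rangle=\langle b\rangle$.*

*Proof.* Let $0\le g\le1$ be continuous with compact support, and let $\Gamma$ be a primitive, which is bounded. Averaging $\Gamma(H(1))-\Gamma(H(0))=\int_0^1g(H)(a-b)\,dt$ gives $\langle g(H)a\rangle=\langle g(H)b\rangle$. Now let $g$ increase to one. ∎

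Applied to functions of $B$, the lemma gives

$$\langle g(B)\,\epsilon_R\rangle=\langle g(B)\,\bar\epsilon_R\rangle \tag{10}$$

for continuous $g\ge0$ of compact support, and hence for all measurable $g\ge0$. In other words, $\langle\epsilon_R\,|\,\bar\epsilon_R\rangle=\bar\epsilon_R$. In particular $\langle\bar\epsilon_R\rangle=\epsilon$.

**Theorem 3.** *Let (2) hold with*

$$\tfrac32(3-q)_+<\zeta<q/2. \tag{11}$$

*Then, for all $R$ and $\nu$,*

$$\big\langle(R\bar\epsilon_R)^{q/3}\big\rangle\le C\left(AR^{\zeta/q}+\frac\nu R+R\sqrt G\right)^q. \tag{12}$$

*For $q\le3$, the same bound holds with the instantaneous dissipation $\epsilon_R$ in place of $\bar\epsilon_R$.*

For $\zeta=q/3$, condition (11) covers all $q>27/11$. The last two terms in (12) are negligible in the inertial range.

*Proof.* Condition (11) implies $q>9/4$, so we may take $m=\min(q,3)$ in Lemma 2. For the corresponding $p$, (11) is exactly the hypothesis of Theorem 1. Hence $\langle N^q\rangle$ is bounded by the right-hand side of (12).

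Set $Z=E+B$. The instantaneous dissipation cancels between (6) and (8):

$$\dot Z=\Pi-\bar\epsilon_R.$$

Let $g(Z)=\chi(Z)Z^{(q-3)/2}$, where $0\le\chi\le1$ is continuous with compact support in $(0,\infty)$. By (7), $g\Pi$ is integrable. Lemma 3, applied to a primitive of $-g$, gives

$$\langle g\,w_R^3\rangle=R\langle g\,\Pi\rangle\le\langle g\,Z^{(3-m)/2}N^m\rangle.$$

We also have $u_R^3\le Z^{(3-m)/2}N^m$ and $Z^{3/2}\le\sqrt2(u_R^3+w_R^3)$. Therefore

$$\langle\chi Z^{q/2}\rangle\le2\sqrt2\,\langle\chi Z^{(q-m)/2}N^m\rangle\le2\sqrt2\,\langle\chi Z^{q/2}\rangle^{1-m/q}\langle N^q\rangle^{m/q}.$$

The left-hand side is finite. Dividing, and letting $\chi$ increase to one, we get

$$\|w_R\|_q\le\|Z^{1/2}\|_q\le2\|N\|_q. \tag{13}$$

This proves (12). For $q\le3$, (10) and the conditional Jensen inequality give $\langle\epsilon_R^{q/3}\rangle\le\langle\bar\epsilon_R^{q/3}\rangle$. ∎

The derivation of (13) is valid for any $m\in[2,3]$ with $m\le q$ and $\langle N^q\rangle<\infty$.

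We can now address the first relation in (1). Define the similarity variable, and the largest value of the compensated third-order structure function, by

$$K_R=\frac{u_R}{(R\bar\epsilon_R)^{1/3}},\qquad\kappa=\sup_{r>0}\frac{S_3^v(r)}{\epsilon r}.$$

Both $u_R$ and $w_R$ are positive wherever $\epsilon_R>0$, and averages weighted by $\epsilon_R$ are taken over that set. Let $\eta=(\nu^3/\epsilon)^{1/4}$ be the dissipative scale and $L_0=\epsilon^{1/2}G^{-3/4}$ the forcing scale.

**Theorem 4 (local refined similarity).** *There is an absolute constant $C$ such that, for all $R$ and $\nu$,*

$$\left\langle\frac{\epsilon_R}{\epsilon}\left(K_R+\frac1{K_R}\right)\right\rangle\le C\left[\kappa+\left(\frac\eta R\right)^4+\left(\frac R{L_0}\right)^2\right]. \tag{14}$$

*Consequently, for $\eta\le R\le L_0$ and $\lambda>1$, all but a fraction $C(\kappa+2)/\lambda$ of the dissipation occurs where*

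$$\lambda^{-1}(R\bar\epsilon_R)^{1/3}\le u_R\le\lambda\,(R\bar\epsilon_R)^{1/3}.$$

*Proof.* We may suppose $\kappa<\infty$. Take $m=2$ and $p=4$ in Lemma 2, so that $R|\Pi|\le u_RN^2$. Theorem 1 applies with $q=3$, $\theta=1/3$ and $A^3=\kappa\epsilon$, because $3(1/3-1/4)<1/3$. Thus $\langle N^3\rangle/(\epsilon R)$ is bounded by the right-hand side of (14).

For $\rho>0$, put $\tilde u=\sqrt{E+\rho}$ and $\tilde w=\sqrt{B+\rho}$, and consider

$$H=(\tilde u^2+\tilde w^2)\,\Theta,\qquad\Theta=2\arctan(\tilde w/\tilde u)\in(0,\pi).$$

Dissipation moves energy from $E$ to $B$ at fixed sum, so it increases the angle $\Theta$. Explicitly,

$$\dot H=\Theta\dot Z+\frac{\tilde u}{\tilde w}\dot B-\frac{\tilde w}{\tilde u}\dot E=\epsilon_R\left(\frac{\tilde u}{\tilde w}+\frac{\tilde w}{\tilde u}\right)-b,$$

$$b=\Theta\,(\bar\epsilon_R-\Pi)+\frac{\tilde u}{\tilde w}\,\bar\epsilon_R+\frac{\tilde w}{\tilde u}\,\Pi.$$

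The factor $u_R$ in the flux bound cancels the denominator of the last term, and

$$R|b|\le\pi(w_R^3+N^3)+\tilde u\,w_R^2+\tilde w\,N^2.$$

By (7), (13) and Hölder's inequality, $R\langle|b|\rangle\le C(\langle N^3\rangle+\rho^{3/2})$. Apply Lemma 3, and let $\rho\to0$ using Fatou's lemma. This gives (14). The last statement is Markov's inequality. ∎

## 5. Intermittency effects

Let us now consider a family of flows with $\nu\to0$, in units where $L=1$. We suppose that $G$ stays bounded, that $\epsilon$ stays between two positive constants, and that $\langle|v|^q\rangle$ stays bounded up to some order larger than three. At those orders, only separations $r\le1$ matter in (2).

Define $\zeta_v(q)$ as the supremum of the $\zeta$ for which (2) holds with $A$ independent of $\nu$. By Hölder's inequality, this function is concave. The inertial range will be $\nu^\gamma\le R\le1$, for any fixed $0<\gamma<3/4$. Constants may now depend on the family and on $\gamma$, but not on $\nu$ or $R$.

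In this range $\nu/R\le R^{1/\gamma-1}$, and $1/\gamma-1>1/3$. If (2) holds uniformly in $\nu$, with $(q,\zeta)$ close enough to $(3,1)$, Theorem 3 therefore gives

$$\langle\bar\epsilon_R^{\,q/3}\rangle\le CR^{\zeta-q/3}. \tag{15}$$

At $q=3$ the left-hand side is known exactly. Since (15) holds on both sides of that point, it fixes the slope there.

**Theorem 5.** *Suppose that $\zeta_v(3)=1$ and that $\zeta_v$ is differentiable at $3$. Put $\beta=1-3\zeta_v'(3)$. For $\xi>0$, let $\Omega$ be the event $R^{-\beta+\xi}\le\bar\epsilon_R\le R^{-\beta-\xi}$. Then, as $R\to0$ within the inertial range, $\langle\epsilon_R\mathbf 1_\Omega\rangle/\epsilon\to1$, and eventually*

$$\tfrac12\epsilon R^{\beta+\xi}\le\operatorname{Prob}(\Omega)\le\epsilon R^{\beta-\xi}.$$

*In this sense $\bar\epsilon_R$ is carried by a set of dimension exactly*

$$D=3-\beta=2+3\,\zeta_v'(3). \tag{16}$$

*If, moreover, $\langle\bar\epsilon_R^{\,s}\rangle=R^{\bar\tau(s)+o(1)}$ for $s$ near $1$, then*

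$$\zeta_v(q)=\frac q3+\bar\tau(q/3)+o(|q-3|). \tag{17}$$

*Proof.* We have $\zeta_v(3s)-s=-\beta(s-1)+o(|s-1|)$. By (15), we can fix a small $\sigma>0$ such that

$$\langle\bar\epsilon_R^{\,1\pm\sigma}\rangle\le CR^{\mp\sigma\beta-\sigma\xi/2}.$$

Using (10), we find

$$\langle\epsilon_R\mathbf 1_{\Omega^c}\rangle=\langle\bar\epsilon_R\mathbf 1_{\Omega^c}\rangle\le R^{\sigma(\beta+\xi)}\langle\bar\epsilon_R^{\,1+\sigma}\rangle+R^{\sigma(\xi-\beta)}\langle\bar\epsilon_R^{\,1-\sigma}\rangle\le CR^{\sigma\xi/2}.$$

This is the first claim. For small $R$ it gives $\epsilon/2\le\langle\bar\epsilon_R\mathbf 1_\Omega\rangle\le\epsilon$, and the bounds on the probability follow from the definition of $\Omega$.

Finally, $\bar\tau(1)=0$, and (15) gives $\bar\tau(s)\ge\zeta_v(3s)-s$ near $s=1$. The function $\bar\tau$ is concave, and its one-sided derivatives therefore satisfy

$$\bar\tau'(1^+)\ge-\beta\ge\bar\tau'(1^-)\ge\bar\tau'(1^+).$$

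Both equal $-\beta$, which is (17). ∎

The dimension in (16) is the information dimension, which is a different notion from the Minkowski dimension used in [10]. The event $\Omega$ also carries the instantaneous dissipation, so (16) is an upper bound on the dimension of the latter.

The published values $\zeta_v(2)\simeq0.70$ and $\zeta_v(4)\simeq1.28$ [16], with concavity, place $\zeta_v'(3)$ between $0.28$ and $0.30$. Equation (16) then gives $D$ between $2.84$ and $2.90$. Meneveau and Sreenivasan [17] measured about $2.87$ for the instantaneous field.

Our last result needs neither time averaging nor differentiability. It is a converse to the intermittency theorems of [10,11].

**Theorem 6.** *Suppose that, uniformly in $\nu$, $S_3^v(r)\le Cr$ and $S_2^v(r)\le Cr^{2/3+a}$ for some $a>0$. Then, for every $n>1$, there is $c>0$ such that throughout the inertial range*

$$\langle\epsilon_R^n\rangle\ge c\,R^{-3a(n-1)}. \tag{18}$$

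*Proof.* Let $q=3-3\sigma$, with $\sigma>0$ small. Interpolation between orders two and three gives (2) with $\zeta=1-\sigma+3\sigma a$. Since $q<3$, the bound (15) holds for the instantaneous dissipation:

$$\langle\epsilon_R^{1-\sigma}\rangle\le CR^{3\sigma a}.$$

Hölder's inequality gives $\epsilon^{\,n-1+\sigma}\le\langle\epsilon_R^{1-\sigma}\rangle^{n-1}\langle\epsilon_R^n\rangle^{\sigma}$, and (18) follows. ∎

Thus, if $S_3^v(r)\le Cr$, the usual intermittency exponent, defined by $\langle\epsilon_R^2\rangle\sim R^{-\mu}$, satisfies

$$\mu\ge3\zeta_v(2)-2.$$

The exponent in (18) is the one predicted by the $\beta$-model [18].

Sections 4 and 5 remain valid if $\nu|\nabla v|^2$ is replaced by $\frac\nu2|\nabla v+\nabla v^{T}|^2$ or by $\nu|\nabla\times v|^2$. Either replacement changes $\epsilon_R$ and $\Pi$ by $\pm\nu\int v_i'v_l'\,\partial_i\partial_l\phi_R$. This term has zero mean, and by (5) it obeys the same bound as the viscous term in Lemma 2. Under the hypotheses of Theorem 5, the turnover-averaged strain dissipation and enstrophy therefore have the same dimension (16).

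## 6. Conclusions

We have proved a form of the local refined hypothesis proposed in [2], after moving the energy balance to the frame of the eddy. In that frame, the pressure-velocity flux has the exponents of the longitudinal structure functions throughout the range (4). When $\kappa$ is bounded, the velocity fluctuation is comparable to $(R\bar\epsilon_R)^{1/3}$ on the events which carry the dissipation, uniformly in the Reynolds number. The slope of the velocity exponents at third order fixes the dimension of the dissipation, and a steepening of the two-thirds law forces the dissipation to be intermittent.

The limits of these results should be kept in mind. Smoothness and stationarity are assumed. The dissipative anomaly and the value $\zeta_v(3)=1$ for the absolute moment are hypotheses of Section 5. We have not shown that the distribution of $K_R$ is universal, nor that the exponent relation in (1) holds beyond first order at $q=3$. The latter would require showing that the events which dominate the other velocity moments also dissipate at the rate $u_R^3/R$, which our estimates do not address.
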